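\documentclass{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\ACAO}{\mathrm{ACA}_0}
\newcommand{\ACA}{\mathrm{ACA}}
\newcommand{\LTTO}{\mathrm{LTT}_0}
\newcommand{\LTTOs}{\mathrm{LTT}_0^*}
\newcommand{\Ltwo}{\mathrm{L}_2}
\newcommand{\N}{\mathbb{N}}
\newcommand{\s}{\operatorname{s}}
\newcommand{\EN}{\mathrm{E}_\N}
\newcommand{\IndN}{\mathrm{Ind}_\N}
\newcommand{\Set}[1]{\mathrm{Set}(#1)}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\tr}[1]{\langle\!|#1|\!\rangle}
\newcommand{\type}{\ \mathrm{type}}
\newcommand{\p}{\ \mathrm{prop}}
\newcommand{\prop}{\ \mathrm{Prop}}
\newcommand{\heq}{\mathrel{\hat{=}}}
\newcommand{\hin}{\mathrel{\hat{\in}}}
\newcommand{\himp}{\mathrel{\hat{\supset}}}
\newcommand{\htimes}{\mathbin{\hat{\times}}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
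\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\true}{\mathsf{t}}
\newcommand{\false}{\mathsf{f}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\pair}{\mathrm{pair}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newdefinition{df}[thm]{Definition}
\newproof{pf}{Proof}
\allowdisplaybreaks

\begin{document}

\begin{frontmatter}
\title{A Short Conservativity Proof for Classical Predicative\\ Logic-Enriched Type Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adams and Luo showed that the logic-enriched type theories $\LTTO$ and $\LTTOs$ are conservative over the systems of second order arithmetic $\ACAO$ and $\ACA$. Their argument uses four interpretations and two infinite chains of intermediate theories. We prove both results with one interpretation and no intermediate theory. Over an arbitrary model of $\ACAO$, a type is read as a set together with its arithmetically parametrised families of elements. Every small type is read as the set of numbers of the model, so that the universe and the dependency of types on terms disappear.
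\end{abstract}
\end{frontmatter}

\section{Introduction}

Predicative analysis is usually formalised in second order arithmetic, in the system $\ACAO$ or in its extension $\ACA$ by full induction \cite{simpson}. These systems speak only of numbers and sets of numbers, and everything else has to be coded.

Logic-enriched type theories, introduced by Aczel and Gambino \cite{ag}, offer a richer language, in which a typed $\lambda$-calculus supplies the objects and a separate logic reasons about them. Adams and Luo formalised Weyl's predicative mathematics in such a theory \cite{alweyl}. In \cite{al} they singled out two fragments, $\LTTO$ and $\LTTOs$, which have pairs, functions and sets of every order, and a universe of small types. Their main theorem is that, for every formula $\phi$ of second order arithmetic, with natural translation $\tr{\phi}$,
\[ \LTTO \vdash \tr{\phi} \iff \ACAO \vdash \phi, \qquad\quad \LTTOs \vdash \tr{\phi} \iff \ACA \vdash \phi . \]

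The proof in \cite{al} removes features in turn. Types built over the universe go first, one depth at a time; then the universe; then the remaining higher types, again one depth at a time. What is left is translated into arithmetic. Each of these four stages has its own interpretation and its own soundness theorem.

In this paper we extend a given model of $\ACAO$ to a model of the whole type theory in one step, adding no numbers and no sets of numbers. Two observations make this possible.
\begin{itemize}
\item The small types are generated from $\N$ by products. Thanks to Cantor's pairing function, the numbers can serve as their own product with themselves. All small types may therefore denote the same set, and the universe may denote a point.
\item Recursion and comprehension are available in the model for arithmetically definable data. To keep track of definability at higher types, it is enough to say which \emph{families} of objects count as arithmetic, and to admit only the functions that preserve these families.
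\end{itemize}
The theorem then follows from the completeness theorem for predicate logic. We use no normalisation theorem and no result of \cite{al}.

The ingredients have a history. Extending a model is the standard way to show $\ACAO$ conservative over Peano Arithmetic \cite[IX.1]{simpson}. The closest precedent known to us is Hunter's theorem \cite[Theorem 2.5]{hunter} that a simply typed higher order version of $\ACAO$ is conservative over $\ACAO$, which is proved by building a term model over a second order model. The coding of small types by a pairing function is taken from \cite[Section 5.3]{al}, where the universe is read as a set of tree shapes, each with its own coding maps. Sets with distinguished families, known as concrete presheaves, go back to Spanier's quasi-topologies \cite{spanier}. They have been used to model higher types by Escard\'o and Xu \cite{ex} and by Heunen, Kammar, Staton and Yang \cite{hksy}, and are related to the logical relations of Jung and Tiuryn \cite{jt}. Our function spaces are the usual ones of that literature. What we add is the use of this construction over the arithmetic maps of a model, with the universe collapsed, to obtain both conservativity results at once.

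\subsection{Outline}
Section \ref{sec:background} fixes what we need from arithmetic. Section \ref{sec:ltt} describes the type theories and proves the easy half of the theorem. Section \ref{sec:spaces} builds the model, and Section \ref{sec:cons} interprets the type theories in it and proves the other half. The rules of deduction are listed in the Appendix.

\paragraph{Notation}
We use $A,B,C$ for types, $K,L,M,N$ for terms, $P,Q$ for names of small propositions, $\phi,\psi$ for propositions, and $\Phi$ for a list of propositions. Substitution is written $[N/x]M$, and bound variables are always chosen fresh. If $v$ is a function, $v[x:=a]$ sends $x$ to $a$ and otherwise agrees with $v$.

\section{Background}
\label{sec:background}

\subsection{Subsystems of Second Order Arithmetic}

The language $\Ltwo$ has number variables and set variables. Its terms are built from number variables by $0$, $\mathrm{S}$, $+$ and $\cdot$, and its formulas from $t = t'$, $t \in X$ and $\bot$ by $\supset$, $\forall x$ and $\forall X$. A formula without set quantifiers is \emph{arithmetic}. The axioms of $\ACAO$ are $\mathrm{S}x \neq 0$, injectivity of $\mathrm{S}$, the recursion equations for $+$ and $\cdot$, comprehension $\exists X \forall x (x \in X \leftrightarrow \phi)$ for arithmetic $\phi$ without $X$ free, and induction for the formula $x \in X$. In $\ACA$, induction is assumed for all formulas.

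\subsection{Models}

A model $\fM$ of $\ACAO$ has a set $\cN$ of numbers, possibly nonstandard, and a collection $\cS$ of subsets of $\cN$. We treat the members of $\cS$ as functions $\cN \to \two$, where $\two = \{\true,\false\}$. By the completeness theorem for two-sorted predicate logic, a formula that holds under every assignment in every model of $\ACAO$ (or $\ACA$) is a theorem of that system.

An \emph{index set} is a finite product of copies of $\cN$ and $\cS$; the empty product is $\one = \{*\}$. A subset of an index set is \emph{definable} if some formula with parameters from $\fM$ defines it, and \emph{arithmetic} if the formula can be taken arithmetic. The arithmetic subsets of $\cN$ are exactly the members of $\cS$, and they obey induction. If $\fM \models \ACA$, all definable subsets of $\cN$ obey induction.

We use two coding facts that hold in every model of Peano Arithmetic, and so in $\fM$ (see \cite{kaye}). First, Cantor's pairing function is a bijection $\cN \times \cN \to \cN$ with arithmetic graph. Second, by G\"odel's $\beta$-function lemma there is a function $(c,k) \mapsto (c)_k$ with arithmetic graph such that, for all $c,n,m \in \cN$, some $c'$ has $(c')_k = (c)_k$ for all $k<n$ and $(c')_n = m$.

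\section{Logic-Enriched Type Theories}
\label{sec:ltt}

\subsection{$\LTTO$ and $\LTTOs$}

The two systems of \cite{al} share the following syntax.
\[ \begin{array}{rcl}
A & ::= & \N \mid A \times A \mid A \to A \mid \Set{A} \mid U \mid T(M) \\
M & ::= & x \mid 0 \mid \s M \mid \EN([x]A,M,[x,y]M,M) \mid (M,M)_{A\times A} \mid \pi_k^{A \times A}(M) \mid \\
  &     & \lambda x:A.M:A \mid M(M)_{A \to A} \mid \{x:A \mid P\} \mid \hat{\N} \mid M \htimes M \\
P & ::= & M \heq_M M \mid \hat{\bot} \mid P \himp P \mid \hat{\forall} x:M.P \mid M \hin_A M \\
\phi & ::= & M =_M M \mid \bot \mid \phi \supset \phi \mid \forall x:A.\phi \mid V(P)
\end{array} \]
Here $k \in \{1,2\}$, and we often omit type annotations. A term $K:U$ names the \emph{small type} $T(K)$, and $P$ names the \emph{small proposition} $V(P)$. The term $\EN([x]C,L,[x,y]M,N)$ is the value at $N$ of the function defined by recursion with base $L$ and step $M$. There are formation judgements, equality judgements, and entailments $\Gamma \vdash \Phi \Rightarrow \psi$.

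In both systems, recursion is allowed only when $C$ has the form $T(K)$. In $\LTTO$, induction is allowed for propositions $V(P)$. In $\LTTOs$, it is allowed for all \emph{analytic} propositions: those in which every quantifier $\forall x:A$ has $A$ of the form $T(K)$ or $\Set{\N}$. Free variables and subterms may be of any type in either case.

\paragraph{Remark}
Adams and Luo also restrict the propositions in the rules (subst), $(\mathrm{eta}_\times)$ and $(\mathrm{eta}_\to)$, always allowing those of the form $V(P)$. Of these rules, Theorem \ref{thm:embed} uses only (subst) for $V(P)$, while Theorem \ref{thm:sound} covers all three without restriction. Our result therefore holds with or without the restrictions.

\subsection{Embedding Second Order Systems}

The translation $\tr{\ }$ preserves variables, zero, successor, $\bot$ and $\supset$. It sends $\forall x$ to $\forall x:\N$ and $\forall X$ to $\forall X:\Set{\N}$. The remaining clauses are
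\begin{align*}
\tr{t+t'} &\equiv \mathrm{plus}(\tr{t},\tr{t'}), & \tr{t=t'} &\equiv \tr{t} =_{\hat{\N}} \tr{t'}, \\
\tr{t\cdot t'} &\equiv \mathrm{times}(\tr{t},\tr{t'}), & \tr{t \in X} &\equiv V(\tr{t} \hin_\N X),
\end{align*}
where
\begin{align*}
\mathrm{plus}(M,N) &\equiv \EN([x]T(\hat{\N}),M,[x,y]\s y,N), \\
\mathrm{times}(M,N) &\equiv \EN([x]T(\hat{\N}),0,[x,y]\mathrm{plus}(y,M),N).
\end{align*}
A \emph{context for} a formula $\phi$ of $\Ltwo$ declares number variables with type $\N$ and set variables with type $\Set{\N}$, and includes all those free in $\phi$.

The easy half of the theorem is the same direct verification as in \cite{al}.

\begin{thm}
\label{thm:embed}
Let $\Gamma$ be a context for $\phi$. If $\ACAO \vdash \phi$, then $\Gamma \vdash\ \Rightarrow \tr{\phi}$ in $\LTTO$. If $\ACA \vdash \phi$, then $\Gamma \vdash\ \Rightarrow \tr{\phi}$ in $\LTTOs$.
\end{thm}

\begin{pf}
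By induction on syntax, translations are well formed and commute with substitution. For arithmetic $\psi$, putting hats on the logical symbols gives a name $|\psi|$ with $V(|\psi|) = \tr{\psi}$ derivable. Classical natural deduction can thus be copied rule by rule, with substitution of equals needed only in atomic formulas. Surplus free variables are removed by generalising them and instantiating at $0$ or $\{x:\N \mid \hat{\bot}\}$.

It remains to derive the axioms. The equations for $+$ and $\cdot$ follow from the computation rules for $\EN$, and $\mathrm{S}x \neq 0$ follows from (P3). For injectivity of successor, apply the predecessor $\EN([x]T(\hat{\N}),0,[x,y]x,-)$ to both sides. Comprehension for $\psi$ is witnessed by $\{x:\N \mid |\psi|\}$, and set induction follows from $(\IndN)$ for $V(x \hin X)$. In $\LTTOs$ we get induction for every $\tr{\psi}$, since writing $T(\hat{\N})$ for $\N$ in its number quantifiers gives a judgementally equal analytic proposition. \qed
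\end{pf}

\section{Spaces over a Model of $\ACAO$}
\label{sec:spaces}

Fix a model $\fM$ of $\ACAO$. The letters $I$ and $J$ range over its index sets.

\subsection{Spaces and Morphisms}

\begin{df}[Arithmetic Function]
A function $f$ from $I$ to $\two$, $\cN$ or $\cS$ is \emph{arithmetic} if, respectively, the set
\[ \{i \mid f(i)=\true\}, \qquad \{(i,n) \mid f(i)=n\}, \qquad \{(i,n) \mid f(i)(n)=\true\} \]
is arithmetic. A function $I \to J$ is arithmetic if all its components are.
\end{df}

Projections are arithmetic, and so are constant functions, since parameters are allowed. The preimage of an arithmetic set under an arithmetic $f:I \to J$ is arithmetic. To see this, replace each atom $t \in Y_j$ of the defining formula by the formula for $f_j(i)(t)=\true$, and bind each number coordinate $y_j$ by $\exists y_j (f_j(i)=y_j \wedge \cdots)$. Applying this to $f$ and to $f \times \id_\cN$ shows that arithmetic functions are closed under composition.

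\begin{df}[Space]
A \emph{space} is a set $\cA$ together with, for each $I$, a collection of functions $I \to \cA$ called \emph{plots}. We require that constant functions are plots, and that $p \circ r$ is a plot whenever $p:I \to \cA$ is a plot and $r:J \to I$ is arithmetic. A \emph{morphism} is a function $f:\cA \to \cB$ such that $f \circ p$ is a plot for every plot $p$.
\end{df}

We make $\two$ and each index set a space by taking the arithmetic functions as plots. A finite product of spaces is a space whose plots are the tuples of plots; for index sets the two conventions agree. Constant functions and projections are morphisms, as are composites and tuples of morphisms. Since $\id_I$ is a plot, \emph{the morphisms $I \to \cA$ are exactly the plots}.

\begin{df}[Function Space]
Let $[\cA,\cB]$ be the set of morphisms $\cA \to \cB$. A function $p:I \to [\cA,\cB]$ is a plot if $\tilde{p}(i,a) = p(i)(a)$ defines a morphism $\tilde{p}: I \times \cA \to \cB$.
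\end{df}

This is a space. If $p$ has constant value $f$, then $\tilde{p}$ is $f$ composed with a projection; and $\widetilde{p \circ r} = \tilde{p} \circ (r \times \id)$.

\begin{lm}
\label{lm:ccc}\mbox{}
\begin{enumerate}
\item Evaluation $[\cA,\cB] \times \cA \to \cB$ is a morphism.
\item (Currying.) If $f:\cC \times \cA \to \cB$ is a morphism, then $c \mapsto f(c,-)$ is a morphism $\cC \to [\cA,\cB]$.
\item The spaces $[\cN,\two]$ and $\cS$ are equal.
\end{enumerate}
\end{lm}

\begin{pf}\mbox{}
\begin{enumerate}
\item Evaluation takes a plot $(p,q)$ to the plot $\tilde{p} \circ (\id,q)$.
\item Each $f(c,-)$ is a morphism because constants are. If $p$ is a plot of $\cC$, then $f \circ (p \times \id)$ is a morphism, which says that $i \mapsto f(p(i),-)$ is a plot.
\item The morphisms $\cN \to \two$ are the arithmetic functions, and by comprehension these are the members of $\cS$. In both spaces, $p$ is a plot just when $\tilde{p}:I \times \cN \to \two$ is arithmetic. \qed
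\end{enumerate}
\end{pf}

\subsection{Quantification and Recursion}

\begin{lm}
\label{lm:ops}\mbox{}
\begin{enumerate}
\item The following are morphisms: successor; Cantor pairing and its inverse; the equality test $\cN \times \cN \to \two$; implication $\two \times \two \to \two$; and the map $\all:\cS \to \two$ which tests whether a set contains every number.
\item There is a morphism $\rec:\cN \times [\cN \times \cN,\cN] \times \cN \to \cN$ such that
\[ \rec(l,g,0) = l, \qquad \rec(l,g,n+1) = g(n,\rec(l,g,n)). \]
\end{enumerate}
\end{lm}

\begin{pf}
For part 1, implication preserves plots because arithmetic sets are closed under Boolean operations. The other maps are arithmetic functions on index sets.

For part 2, consider the condition
\begin{equation}
\label{eq:rec}
\exists c\, \bigl( (c)_0 = l \ \wedge\ \forall k<n\, \bigl((c)_{k+1} = g(k,(c)_k)\bigr) \ \wedge\ (c)_n = m \bigr).
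\end{equation}
Each $g \in [\cN \times \cN,\cN]$ is an arithmetic function, so for fixed $l$ and $g$ we may use induction in $\fM$. By induction on $n$, extending $c$ by one entry at each step, some $m$ satisfies (\ref{eq:rec}). By induction on $k \leq n$, any two witnesses $c$ agree at $k$, so $m$ is unique. Let $\rec(l,g,n)$ be this $m$. The first equation is immediate, and the second holds because a witness for $n+1$ also serves for $n$.

Now let $l$, $g$ and $n$ be plots with domain $I$. Then $l$, $n$ and $\tilde{g}:I \times \cN \times \cN \to \cN$ are arithmetic. Putting $l(i)$, $g(i)$ and $n(i)$ into (\ref{eq:rec}) therefore gives an arithmetic condition on $(i,m)$. So $i \mapsto \rec(l(i),g(i),n(i))$ is a plot. \qed
\end{pf}

\section{Conservativity of $\LTTO$ over $\ACAO$ and of $\LTTOs$ over $\ACA$}
\label{sec:cons}

\subsection{The Interpretation}

The rules demand that $T(K \htimes L) = T(K) \times T(L)$. If all small types are to denote $\cN$, then the product of $\cN$ with itself must be $\cN$. We therefore put
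\[ \cA \otimes \cB = \begin{cases} \cN & \text{if } \cA = \cB = \cN, \\ \cA \times \cB & \text{otherwise.} \end{cases} \]
Let $\pair_{\cA,\cB}:\cA \times \cB \to \cA \otimes \cB$ be Cantor pairing in the first case and the identity in the second. It is a bijection, and both it and its inverse are morphisms.

\begin{df}[Interpretation of Types]
Each type $A$ denotes a space $\sem{A}$:
\begin{gather*}
\sem{\N} = \sem{T(K)} = \cN, \qquad \sem{U} = \one, \qquad \sem{\Set{A}} = [\,\sem{A},\two\,], \\
\sem{A \times B} = \sem{A} \otimes \sem{B}, \qquad \sem{A \to B} = [\,\sem{A},\sem{B}\,].
\end{gather*}
\end{df}

The terms inside a type play no part, so $\sem{[N/x]A} = \sem{A}$. By Lemma \ref{lm:ccc}(3), $\sem{\Set{\N}} = \cS$.

As in Streicher \cite{streicher}, we interpret raw expressions and check typing afterwards. A \emph{valuation} is any function on a finite set of variables. When a clause below makes no sense, for instance because a function is applied outside its domain, the value is $*$ by convention. Every expression thus has a value.

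\begin{df}[Interpretation of Terms and Propositions]
The value $\sem{Z}_v$ of a term, name or proposition $Z$ at a valuation $v$ is given by
\begin{align*}
\sem{x}_v &= v(x) \\
\sem{0}_v &= 0 \\
\sem{\s M}_v &= \sem{M}_v + 1 \\
\sem{\EN([x]C,L,[x,y]M,N)}_v &= \rec(\sem{L}_v,g,\sem{N}_v) \\
\sem{(M,N)_{A \times B}}_v &= \pair_{\sem{A},\sem{B}}(\sem{M}_v,\sem{N}_v) \\
\sem{\pi_k^{A \times B}(M)}_v &= \text{the $k$th component of } \pair_{\sem{A},\sem{B}}^{-1}(\sem{M}_v) \\
\sem{\lambda x:A.M:B}_v &= (a \in \sem{A} \mapsto \sem{M}_{v[x:=a]}) \\
\sem{\{x:A \mid P\}}_v &= (a \in \sem{A} \mapsto \sem{P}_{v[x:=a]}) \\
\sem{M(N)}_v = \sem{N \hin M}_v &= \sem{M}_v(\sem{N}_v) \\
\sem{\hat{\N}}_v = \sem{K \htimes L}_v &= * \\
\sem{V(P)}_v &= \sem{P}_v
\end{align*}
where $g$ is the function $(a,b) \mapsto \sem{M}_{v[x:=a][y:=b]}$ on $\cN \times \cN$. Write $v \models Z$ for $\sem{Z}_v = \true$. The remaining expressions take the value $\true$ or $\false$ by the classical clauses:
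\begin{itemize}
\item $v \not\models \bot$;
\item $v \models M =_K N$ iff $\sem{M}_v = \sem{N}_v$;
\item $v \models \phi \supset \psi$ iff $v \not\models \phi$ or $v \models \psi$;
\item $v \models \forall x:A.\phi$ iff $v[x:=a] \models \phi$ for all $a \in \sem{A}$.
\end{itemize}
The hatted forms have the same four clauses, with $\hat{\forall} x:K$ ranging over $\cN$.
\end{df}

Call a variable \emph{active} in an expression if it has a free occurrence which is neither inside a type nor inside the label $K$ of $=_K$, $\heq_K$ or $\hat{\forall} x:K$.

\begin{lm}
\label{lm:syntax}\mbox{}
\begin{enumerate}
\item $\sem{Z}_v$ depends only on the restriction of $v$ to the active variables of $Z$.
\item $\sem{[N/x]Z}_v = \sem{Z}_{v[x:=\sem{N}_v]}$, and likewise for simultaneous substitution.
\item In a derivable judgement with context $\Gamma$, every variable active to the right of $\vdash$ is declared in $\Gamma$.
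\end{enumerate}
\end{lm}

\begin{pf}
Parts 1 and 2 are inductions on $Z$. Part 2 uses part 1 under binders, and $\sem{[N/x]A} = \sem{A}$ for annotations. Part 3 is an induction on derivations. Except in the variable rule, a variable active in a conclusion is active in some premise, and is not one of the variables which that premise adds to $\Gamma$. \qed
\end{pf}

\subsection{Soundness}

For $\Gamma \equiv x_1:A_1,\ldots,x_n:A_n$, let $\sem{\Gamma}$ be the ordinary product $\sem{A_1} \times \cdots \times \sem{A_n}$, whose elements we regard as valuations. Write $\sem{Z}$ for the function $v \mapsto \sem{Z}_v$ on $\sem{\Gamma}$.

\begin{df}[Truth]
A judgement with context $\Gamma$ is \emph{true} under the following conditions.
\begin{itemize}
\item `valid' and $A \type$: always.
\item $A = B$: the spaces $\sem{A}$ and $\sem{B}$ are equal.
\item $M:A$: $\sem{M}$ is a morphism $\sem{\Gamma} \to \sem{A}$.
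\item $P \p$: $\sem{P}$ is a morphism $\sem{\Gamma} \to \two$.
\item $\phi \prop$: for every plot $p:I \to \sem{\Gamma}$, the set $D(\phi,p) = \{i \mid p(i) \models \phi\}$ is arithmetic if $\phi$ has the form $V(P)$, and definable if $\phi$ is analytic.
\item $M=N:A$, $P=Q$ and $\phi=\psi$: the two sides have the same value at every $v \in \sem{\Gamma}$.
\item $\Phi \Rightarrow \psi$: every $v \in \sem{\Gamma}$ that satisfies all of $\Phi$ satisfies $\psi$.
\end{itemize}
\end{df}

\begin{thm}[Soundness]
\label{thm:sound}
All judgements derivable in $\LTTO$ are true. If $\fM \models \ACA$, so are all judgements derivable in $\LTTOs$.
\end{thm}

\begin{pf}
We use induction on derivations, taking the rules in the groups in which the Appendix lists them.
\begin{enumerate}
\item \emph{Structural rules.} A variable denotes a projection. The equivalence and conversion rules are immediate. The congruence rules hold because the value of a compound expression is determined by the spaces of its type annotations and the values of its parts, with each bound variable ranging over the space of its declared type.

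\item \emph{Types.} Both sides of $T(\hat{\N}) = \N$ and of $T(K \htimes L) = T(K) \times T(L)$ denote $\cN$.

\item \emph{Terms and small propositions.} The expressions $0$, $\hat{\N}$, $K \htimes L$ and $\hat{\bot}$ denote constants. Abstraction and set formation are currying, and application and $\hin$ are evaluation (Lemma \ref{lm:ccc}). For $\s$, pairs, projections, $\heq$ and $\himp$, compose the morphisms given by the premises with $\pair$, its inverse, or a morphism of Lemma \ref{lm:ops}(1). For $\hat{\forall} x:K.P$, curry $\sem{P}:\sem{\Gamma} \times \cN \to \two$ and compose with $\all$. For $\EN$, the type $C \equiv T(K)$ and its substitution instances all denote $\cN$. So we may curry $\sem{M}:\sem{\Gamma} \times \cN \times \cN \to \cN$, form a triple with $\sem{L}$ and $\sem{N}$, and compose with $\rec$.

\item \emph{Propositions.} If $\phi$ is $\bot$, an equation or $V(P)$, then $\sem{\phi}$ is a morphism into $\two$, as in case 3, so $D(\phi,p)$ is arithmetic. An analytic implication gives a Boolean combination of definable sets. If $\forall x:A.\psi$ is analytic, then $\psi$ is analytic and $\sem{A}$ is $\cN$ or $\cS$. Hence $I \times \sem{A}$ is an index set, $p \times \id$ is a plot of $\sem{\Gamma,x:A}$, and
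\[ D(\forall x:A.\psi,\,p) = \{ i \mid (i,a) \in D(\psi,\,p \times \id) \text{ for all } a \in \sem{A} \} \]
is definable.

\item \emph{Computation rules.} By the premises, all arguments lie in the domains of the functions applied to them. The rules for application and membership are then Lemma \ref{lm:syntax}(2). The rules for projections hold because $\pair$ is a bijection, and those for $\EN$ follow from the equations for $\rec$ and Lemma \ref{lm:syntax}(2). The rules for $V$ hold by definition.

\item \emph{Logical rules.} The rules of assumption, conversion, propositional logic and reflexivity are immediate from the clauses for $\models$, and (P3) holds because $0$ is not a successor in $\fM$. In $\forall$-introduction, $x$ is not declared in $\Gamma$. So by Lemma \ref{lm:syntax}(1,3), if $v$ satisfies $\Phi$ then so does every $v[x:=a]$, and the premise applies. Lemma \ref{lm:syntax}(2) gives $\forall$-elimination. It also gives (subst), $(\mathrm{eta}_\times)$ and $(\mathrm{eta}_\to)$ for arbitrary $\phi$, because each of these rules replaces a term by one with the same value: $\pair$ is a bijection, and a member of $\sem{A \to B}$ is a function with domain $\sem{A}$.

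\item \emph{Induction.} Let $v \in \sem{\Gamma}$ satisfy $\Phi$. The map $p(n) = v[x:=n]$ is a plot $\cN \to \sem{\Gamma,x:\N}$. By the premise $\phi \prop$, the set $D(\phi,p) \subseteq \cN$ is arithmetic in the case of $\LTTO$, and definable in the case of $\LTTOs$. Either way it obeys induction in $\fM$. As in case 6, every $p(n)$ satisfies $\Phi$. The base and step premises, with Lemma \ref{lm:syntax}(2), now say that $D(\phi,p)$ contains $0$ and is closed under successor. So it contains $\sem{N}_v$, which means that $v \models [N/x]\phi$. \qed
\end{enumerate}
\end{pf}

\subsection{Conservativity}

\begin{lm}
\label{lm:agree}
Let $\Gamma$ be a context for a formula $\phi$ of $\Ltwo$. The elements $v$ of $\sem{\Gamma}$ are the assignments in $\fM$ to the variables of $\Gamma$, and $v \models \tr{\phi}$ iff $\phi$ holds in $\fM$ under $v$.
\end{lm}

\begin{pf}
The first claim holds because $\sem{\N} = \cN$ and $\sem{\Set{\N}} = \cS$. Since $\rec$ is a morphism, the equations
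\[ \rec(a,\,(k,y) \mapsto y+1,\,b) = a+b, \qquad \rec(0,\,(k,y) \mapsto y+a,\,b) = a \cdot b \]
are arithmetic conditions on $b$, and they follow by induction in $\fM$. Hence $\sem{\tr{t}}_v$ is the value of $t$ under $v$, by induction on $t$. This proves the second claim for atomic $\phi$. It follows for all $\phi$ by induction, since the connectives and the ranges of the quantifiers are the same on both sides. \qed
\end{pf}

\begin{thm}[Conservativity; Adams and Luo \cite{al}]
Let $\phi$ be any formula of $\Ltwo$ and $\Gamma$ a context for it. The judgement $\Gamma \vdash\ \Rightarrow \tr{\phi}$ is derivable in $\LTTO$ iff $\ACAO \vdash \phi$, and is derivable in $\LTTOs$ iff $\ACA \vdash \phi$.
\end{thm}

\begin{pf}
One direction is Theorem \ref{thm:embed}. Suppose the judgement is derivable in $\LTTO$ (respectively $\LTTOs$), and let $\fM$ be any model of $\ACAO$ (respectively $\ACA$). The judgement is true by Theorem \ref{thm:sound}, so $\phi$ holds in $\fM$ under every assignment by Lemma \ref{lm:agree}. By the completeness theorem, $\phi$ is provable. \qed
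\end{pf}

\section{Conclusion}

Every model of $\ACAO$ is the second order part of a model of $\LTTO$, and the same construction turns a model of $\ACA$ into a model of $\LTTOs$. The proof shows what each restriction in the type theories is for. Sets are formed with quantifiers over small types only, so $\all$ suffices to interpret them. Recursion takes values in small types only, so its course of values is coded by a number. Analytic propositions quantify over index sets only, so they are definable in the original model, whatever the types of their parameters. The restrictions on (subst) and the eta rules are not needed.

The syntactic method of \cite{al} also compares the intermediate type theories with one another, for all forms of judgement. Those theories do not occur here, and we make no claim about them. Since our argument passes through the completeness theorem, it does not describe an explicit transformation of derivations.

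\appendix

\section{Formal Definition of Systems}

These are the rules of \cite[Appendix A]{al}, grouped to match the proof of Theorem \ref{thm:sound}. A context declares distinct variables. We suppress the common context $\Gamma$, and show to the left of $\vdash$ only what is added to it. A rule shown without premises has the premise that $\Gamma$ is valid. We write $\Phi \prop$ for the premises $\phi \prop$, one for each $\phi$ in $\Phi$.

\subsection{Structural Rules}
The empty context is valid, and $\Gamma,x:A$ is valid if $A \type$. If $x:A$ occurs in the valid context $\Gamma$, then $x:A$. Each of the four judgemental equalities is reflexive on well-formed expressions, symmetric and transitive. Given $A=B$, we may replace $A$ by $B$ as the type in $M:A$ or $M=N:A$. The constructors have congruence rules, which derive the equality of two compound expressions from the equality of their corresponding parts; a part under a binder is compared in the context extended as in the formation rule.

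\subsection{Types}
\begin{gather*}
\N \type \qquad U \type \qquad \frac{K:U}{T(K) \type} \qquad \frac{A \type}{\Set{A} \type} \\[1ex]
\frac{A \type \quad B \type}{A \times B \type} \qquad \frac{A \type \quad B \type}{A \to B \type} \\[1ex]
T(\hat{\N}) = \N \qquad \frac{K:U \quad L:U}{T(K \htimes L) = T(K) \times T(L)}
\end{gather*}

\subsection{Terms and Small Propositions}
Write $\mathrm{E}(N)$ for $\EN([x]C,L,[x,y]M,N)$, and $(\dagger)$ for the three premises
\[ x:\N \vdash C \type, \qquad L:[0/x]C, \qquad x:\N,\,y:C \vdash M:[\s x/x]C. \]
In every rule for $\EN$, including congruence, $C$ must have the form $T(K)$.
\begin{gather*}
0:\N \qquad \frac{M:\N}{\s M:\N} \qquad \frac{(\dagger) \quad N:\N}{\mathrm{E}(N):[N/x]C} \qquad \hat{\N}:U \qquad \frac{K:U \quad L:U}{K \htimes L:U} \\[1ex]
\frac{M:A \quad N:B}{(M,N)_{A \times B}:A \times B} \qquad \frac{M:A_1 \times A_2}{\pi_k^{A_1 \times A_2}(M):A_k} \\[1ex]
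\frac{x:A \vdash M:B}{(\lambda x:A.M:B):A \to B} \qquad \frac{M:A \to B \quad N:A}{M(N)_{A \to B}:B} \\[1ex]
\frac{x:A \vdash P \p}{\{x:A \mid P\}:\Set{A}} \qquad \frac{M:A \quad N:\Set{A}}{M \hin_A N \p} \qquad \hat{\bot} \p \\[1ex]
\frac{M:T(K) \quad N:T(K)}{M \heq_K N \p} \qquad \frac{P \p \quad Q \p}{P \himp Q \p} \qquad \frac{x:T(K) \vdash P \p}{\hat{\forall} x:K.P \p}
\end{gather*}

\subsection{Propositions}
\begin{gather*}
\bot \prop \qquad \frac{M:T(K) \quad N:T(K)}{M =_K N \prop} \qquad \frac{P \p}{V(P) \prop} \\[1ex]
\frac{\phi \prop \quad \psi \prop}{\phi \supset \psi \prop} \qquad \frac{x:A \vdash \phi \prop}{\forall x:A.\phi \prop}
\end{gather*}

\subsection{Computation Rules}
\begin{gather*}
\frac{x:A \vdash M:B \quad N:A}{(\lambda x:A.M:B)(N) = [N/x]M:[N/x]B} \qquad
\frac{x:A \vdash P \p \quad N:A}{(N \hin_A \{x:A \mid P\}) = [N/x]P} \\[1ex]
\frac{M_1:A_1 \quad M_2:A_2}{\pi_k^{A_1 \times A_2}((M_1,M_2)_{A_1 \times A_2}) = M_k:A_k} \qquad
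\frac{(\dagger)}{\mathrm{E}(0) = L:[0/x]C} \\[1ex]
\frac{(\dagger) \quad N:\N}{\mathrm{E}(\s N) = [N/x,\mathrm{E}(N)/y]M:[\s N/x]C}
\end{gather*}
Each of the following has the premises of the formation rule for the name on its left.
\begin{align*}
V(\hat{\bot}) &= \bot & V(P \himp Q) &= (V(P) \supset V(Q)) \\
V(M \heq_K N) &= (M =_K N) & V(\hat{\forall} x:K.P) &= \forall x:T(K).V(P)
\end{align*}

\subsection{Logical Rules}
\begin{gather*}
\frac{\Phi \prop}{\Phi \Rightarrow \phi}\ (\phi \text{ in } \Phi) \qquad
\frac{\Phi \Rightarrow \phi \quad \phi = \psi}{\Phi \Rightarrow \psi} \qquad
\frac{\phi \prop \quad \Phi \Rightarrow \bot}{\Phi \Rightarrow \phi} \\[1ex]
\frac{\Phi,\phi \Rightarrow \psi}{\Phi \Rightarrow \phi \supset \psi} \qquad
\frac{\Phi \Rightarrow \phi \supset \psi \quad \Phi \Rightarrow \phi}{\Phi \Rightarrow \psi} \qquad
\frac{\Phi \Rightarrow (\phi \supset \bot) \supset \bot}{\Phi \Rightarrow \phi} \\[1ex]
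\frac{\Phi \prop \quad x:A \vdash \Phi \Rightarrow \phi}{\Phi \Rightarrow \forall x:A.\phi} \qquad
\frac{\Phi \Rightarrow \forall x:A.\phi \quad M:A}{\Phi \Rightarrow [M/x]\phi} \\[1ex]
\frac{\Phi \prop \quad M:T(K)}{\Phi \Rightarrow M =_K M} \qquad
(\mathrm{P3})\ \frac{\Phi \prop \quad M:\N}{\Phi \Rightarrow (0 =_{\hat{\N}} \s M) \supset \bot} \\[1ex]
(\mathrm{subst})\ \frac{x:T(K) \vdash \phi \prop \quad \Phi \Rightarrow M =_K N \quad \Phi \Rightarrow [M/x]\phi}{\Phi \Rightarrow [N/x]\phi} \\[1ex]
(\mathrm{eta}_\times)\ \frac{z:A \times B \vdash \phi \prop \quad M:A \times B \quad \Phi \Rightarrow [(\pi_1(M),\pi_2(M))/z]\phi}{\Phi \Rightarrow [M/z]\phi} \\[1ex]
(\mathrm{eta}_\to)\ \frac{z:A \to B \vdash \phi \prop \quad M:A \to B \quad \Phi \Rightarrow [\lambda x:A.M(x)/z]\phi}{\Phi \Rightarrow [M/z]\phi}
\end{gather*}

\subsection{Induction}
\[ (\IndN)\ \frac{\begin{array}{cc} x:\N \vdash \phi \prop & N:\N \\ \Phi \Rightarrow [0/x]\phi & x:\N \vdash \Phi,\phi \Rightarrow [\s x/x]\phi \end{array}}{\Phi \Rightarrow [N/x]\phi} \]
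Here $\phi$ has the form $V(P)$ in $\LTTO$, and is analytic in $\LTTOs$.

\end{document}
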